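\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\err}{err}

\begin{document}
\title[Multidimensional Pascal transformations]{Multidimensional Pascal transformations, odometers, and finite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A05, 37A30; Secondary 11B65}
\keywords{Pascal adic transformation, odometer, factor, eigenvalue, weak mixing}

\begin{abstract}
We characterize the eigenvalues of the Pascal adic transformation on $d\geq3$ symbols, for every fully supported Bernoulli measure. We prove that the transformation (a) factors onto the cyclic permutation of $k$ points exactly when $k$ eventually divides the multinomial coefficients along almost every path, (b) factors onto the dyadic odometer, for every such measure if $d\geq5$ and for almost every one if $d=3,4$, and (c) never factors onto an irrational rotation. It follows that (d) its Kronecker factor is always an odometer or a finite rotation, and (e) the weak mixing question for Pascal transformations has a negative answer in every dimension $d\geq3$.
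\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of an ergodic transformation are its oldest isomorphism invariant, and one would like to compute them whenever the transformation is given by an explicit construction. For cutting and stacking with a single tower they can be read from the parameters \cite{CN,FGHSW}. Much less is known when the number of towers grows. The basic examples are the Pascal adic transformations of Vershik \cite{V1}. These act on sequences of $d$ symbols, preserve every Bernoulli measure, and have the multinomial coefficients as the heights of their towers.

Vershik conjectured that the transformation on two symbols is weakly mixing. In \cite{V2} he outlined a plan for proving that it and similar adic transformations have continuous spectrum, and he named the multidimensional Pascal graphs among the examples; see also \cite{V3}. Petersen and Schmidt \cite{PS} studied the transformation on any number of symbols, together with its versions on shifts of finite type, and raised weak mixing as a problem. The published work on it that we know of concerns two symbols. In that case the transformation is totally ergodic, and an eigenvalue $\zeta$ must satisfy $\zeta^{\binom n{k_n}}\to1$ along almost every path $(n,k_n)$ \cite{AP,MP}. Its symbolic codings are topologically weakly mixing \cite{MP,FPS}, and some towers over it are weakly mixing \cite{Kane}.

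In this paper we take up the problem for $d\geq3$, where the expected picture turns out to be wrong. For $d\geq5$ the transformation is never weakly mixing, since it always has the dyadic odometer as a factor. For $d=3,4$ the same holds for almost every Bernoulli measure (Theorem~\ref{odometer}). The uniform measure has the eigenvalue $-1$ for every $d\geq3$. Our main result describes the whole point spectrum, for all $d\geq3$ and all fully supported Bernoulli measures: $e^{2\pi i\alpha}$ is an eigenvalue if and only if $\alpha$ times the multinomial coefficient is eventually an integer along almost every path (Theorem~\ref{main}).

Our starting point is an idea of Foreman, Gao, Hill, Silva and Weiss \cite{FGHSW}. They detect a factor $\Z/k\Z$ of a rank-one transformation by looking at the indices at which the base of one tower reappears in later towers. These indices must concentrate in one residue class, uniformly over all later stages, and the factor map is then a limit of level indices modulo $k$. With many towers, this uniformity becomes the transience of a set of lattice points for a random walk. Finite factors and odometer factors can then be found by counting carries. Most of the work goes into excluding irrational eigenvalues.

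We do not treat $d=2$. We also do not decide whether some exceptional measure with $d=3$ or $4$ is weakly mixing, although Corollary~\ref{kronecker} reduces this to a question on divisibility.

Section~\ref{Pre} sets up the transformations and the random walk. Section~\ref{Fin} characterizes the finite factors, and Section~\ref{Odo} produces odometer factors. In Section~\ref{Irr} we show that there are no other eigenvalues, and we close with an example.

\section{Preliminaries}\label{Pre}

\subsection{Measure-preserving transformations}
Let $T$ be an invertible ergodic transformation of a Lebesgue probability space. A number $\zeta$ is an \emph{eigenvalue} if $f\circ T=\zeta f$ for some measurable $f$ with $|f|=1$. The eigenfunctions generate the \emph{Kronecker factor}, which is a rotation on the dual of the group of eigenvalues. The transformation is \emph{weakly mixing} if its only eigenvalue is $1$, and \emph{totally ergodic} if no other root of unity is an eigenvalue.

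\subsection{Pascal transformations}
Throughout, $d\geq3$ and $p=(p_1,\dots,p_d)$ is a probability vector with positive entries. We give $X=\{1,\dots,d\}^{\{1,2,\dots\}}$ the product measure $\mu$ with marginal $p$. Let $\N=\{0,1,\dots\}$, and let $e_1,\dots,e_d$ be the standard basis. For $c\in\R^d$ we write
$$|c|=c_1+\dots+c_d\quad\text{(a signed sum)},\qquad \|c\|=\max_a|c_a|.$$
Distances between points refer to $\|\cdot\|$. The distance from a real number $\xi$ to $\Z$ is $\|\xi\|_\T$.

Put $S_n(x)=e_{x_1}+\dots+e_{x_n}$. This is a random walk on $\N^d$. The number of words with letter counts $c\in\N^d$ is
$$M(c)=\frac{|c|!}{c_1!\cdots c_d!}.$$
We set $M=0$ outside $\N^d$, so that $M(c)=\sum_aM(c-e_a)$ for $c\neq0$. Order the words with counts $c$ according to the last place at which they differ, and number them from $0$. The word $x_1\dots x_n$ then has index
\begin{equation}\label{index}
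i_n(x)=\sum_{m\leq n}\ \sum_{a<x_m}M(S_m(x)-e_a).
\end{equation}

\begin{definition}[{\cite{V1}, \cite[Example 2.1]{PS}}]
The \emph{Pascal transformation} $T$ finds the least $n$ for which $x_1\dots x_n$ is not the last word with its counts, and replaces that word by the next one.
\end{definition}

The cylinders of the words with counts $c$ form the \emph{tower at $c$}. It has height $M(c)$, and $T$ moves each level other than the top one onto the next. There are polynomially many towers with $|c|=n$, and their levels are exponentially small. So $T$ is defined, invertible and measure-preserving almost everywhere, and $i_n(Tx)=i_n(x)+1$ for all large $n$. Its orbits are the classes of sequences that differ by a finite permutation. Hence $T$ is ergodic by the Hewitt--Savage law.

In analogy with \cite{FGHSW}, let $I_{c,c'}$ be the set of indices of the levels of the tower at $c'$ that lie in the base of the tower at $c$. By \eqref{index},
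$$I_{c,c+e_1+e_2}=\{M(c+e_2-e_1),\ M(c+e_2)\}.$$
The two elements correspond to the continuations $21$ and $12$. Their difference is
\begin{equation}\label{W}
W(c)=\sum_{a\geq2}M(c+e_2-e_a)=\frac{c_2+\dots+c_d+1}{c_2+1}\,M(c).
\end{equation}

\subsection{Finite cyclic permutations and odometers}
We write $\Z/k\Z$ also for the map $i\mapsto i+1$ on this group. It is a factor of $T$ exactly when $e^{2\pi i/k}$ is an eigenvalue. If $K$ is a set of positive integers closed under divisors and least common multiples, $\mathcal O_K$ denotes the inverse limit of the $\Z/k\Z$, $k\in K$. It is an \emph{odometer} when $K$ is infinite. The \emph{$\ell$-adic odometer} corresponds to the powers of a prime $\ell$. An ergodic transformation that factors onto $\Z/k\Z$ for all $k\in K$ factors onto $\mathcal O_K$.

\subsection{The notion of transience}

\begin{definition}
A set $E\subseteq\Z^d$ is \emph{transient} if almost surely $S_n\in E$ for only finitely many $n$.
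\end{definition}

Let $G(c)=\Prob(S_{|c|}=c)=M(c)p_1^{c_1}\cdots p_d^{c_d}$. We shall use the following facts.
\begin{enumerate}
\item[(F1)] Translates and finite unions of transient sets are transient.
\item[(F2)] $G(c)=O(|c|^{-(d-1)/2})$, and $G(c+e_a)/G(c)=p_a(|c|+1)/(c_a+1)$.
\item[(F3)] $\Prob(\|S_n-np\|>\xi\sqrt n)\leq2de^{-2\xi^2}$.
\end{enumerate}
The bound in (F2) comes from Stirling's formula, and (F3) is Hoeffding's inequality. For (F1), recall that by the Hewitt--Savage law each set is visited infinitely often with probability $0$ or $1$. Conditioning on $S_{|y|}=y$ shows that this probability is the same for $E$ and $E+y$ when $y\in\N^d$. Every vector in $\Z^d$ is a difference of two such $y$.

\section{Factoring onto a finite cyclic permutation}\label{Fin}

Suppose that from some stage on, all the towers near the path of $x$ have heights divisible by $k$. Then \eqref{index} shows that the index of $x$ stabilizes modulo $k$. We shall see that every finite factor arises in this way. The first step is a form of the necessary condition used for two symbols in \cite{AP,MP}.

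\begin{lemma}\label{kink}
If $e^{2\pi i\alpha}$ is an eigenvalue of $T$, then $\|\alpha W(S_n)\|_\T\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $f$ be an eigenfunction for $\zeta=e^{2\pi i\alpha}$. Write $\hat f(\omega)$ for the mean of $f$ on the cylinder of a word $\omega$, and put $f_n(x)=\hat f(x_1\dots x_n)$. This is a bounded martingale, so $|f_n|\to1$ almost surely and $\sum_n\|f_{n+2}-f_n\|_2^2<\infty$. For $\omega=12$ and for $\omega=21$,
$$\|f_{n+2}-f_n\|_2^2\geq p_1p_2\int|\hat f(x_1\dots x_n\omega)-f_n(x)|^2\,d\mu(x).$$
So in both cases $\hat f(x_1\dots x_n\omega)-f_n(x)\to0$ almost surely. The two cylinders are levels of one tower, at distance $W(S_n)$. Therefore
$$\hat f(x_1\dots x_n12)=\zeta^{W(S_n)}\hat f(x_1\dots x_n21),$$
and $\zeta^{W(S_n)}\to1$.
\end{proof}

\begin{theorem}\label{finite}
Let $k>1$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $T$ factors onto $\Z/k\Z$.
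\item[\rm(ii)] The set of $c$ for which $I_{c,c+e_1+e_2}$ meets two residue classes modulo $k$ is transient.
\item[\rm(iii)] Almost surely $k\mid M(S_n)$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (ii) says that $\{c:k\nmid W(c)\}$ is transient. So (i) implies (ii) by Lemma~\ref{kink} with $\alpha=1/k$.

When $c_2\geq1$, formula \eqref{W} gives
$$M(c)=(c_2+1)W(c)-(c_1+1)W(c+e_1-e_2).$$
Together with (F1), this shows that (ii) implies (iii).

Now assume (iii). By (F1), almost surely $k$ divides $M(S_m-e_a)$ for all $a$ and all large $m$. By \eqref{index}, the residue of $i_n(x)$ modulo $k$ is eventually constant. Its limit increases by $1$ under $T$, so it is a factor map onto $\Z/k\Z$.
\end{proof}

\section{Factoring onto an odometer}\label{Odo}

By Kummer's theorem, the exponent of a prime $\ell$ in $M(c)$ is the sum of the carries that occur when $c_1,\dots,c_d$ are added in base $\ell$. With three or more summands the walk may be unable to avoid carries. Call a column of the addition \emph{overfull} if its $d$ digits have sum at least $\ell$. The number of ways to fill a column that is not overfull is
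$$\nu=\binom{\ell+d-1}{d}.$$
Below, ``almost every $p$'' refers to Lebesgue measure on the simplex.

\begin{theorem}\label{odometer}
Let $\ell$ be prime. Then $T$ factors onto the $\ell$-adic odometer
\begin{enumerate}
\item[\rm(i)] for every $p$, if $\nu<\ell^{d-2}$;
\item[\rm(ii)] for almost every $p$, if $\nu<\ell^{d-1}$;
\item[\rm(iii)] for almost every $p$, in the borderline case $d=3$, $\ell=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $m\in\N$ and let $E=\{c\in\N^d:\ell^{m+1}\nmid M(c)\}$. By Theorem~\ref{finite} it is enough to prove that $E$ is transient. A point of $E$ has at most $m$ overfull columns. So for $j\geq1$, each cube $\ell^jz+[0,\ell^j)^d$ with $z\in\N^d$ contains $O(j^m\nu^j)$ points of $E$.

(i) Consider the times $\ell^{2j}\leq n<\ell^{2j+2}$. By (F3), apart from an event whose probability is summable in $j$, the walk stays within $j\ell^{j+1}$ of $np$ at these times. This tube meets $O(j^d\ell^j)$ of the cubes above. By (F2), the probability of visiting $E$ inside the tube at these times is
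$$O\bigl(j^{d+m}\ell^j\nu^j\ell^{-j(d-1)}\bigr).$$
This is summable, and the Borel--Cantelli lemma applies.

(ii) The mean of $G(c)$ over the simplex is $\binom{|c|+d-1}{d-1}^{-1}$. So the mean over $p$ of the expected number of visits to $E$ is $O(\sum_jj^m\nu^j\ell^{-j(d-1)})$, which is finite.

(iii) Let $\Sigma$ be the Sierpi\'nski tetrahedron, that is, the set of sums $\sum_{i\geq1}2^{-i}a_i$ with $a_i\in\{0,e_1,e_2,e_3\}$. Suppose that $E$ is not transient. Take a path with $S_n/n\to p$ that visits $E$ infinitely often. At each visit, divide $S_n$ by the least power of $2$ exceeding $n$. Pass to a subsequence along which all the binary digits converge. The limit is a positive multiple of $p$, and it has an expansion with at most $m$ overfull columns. Hence the ray through $p$ meets $z+\Sigma$ for some $z\in\N^3$. We show that for fixed $z$ this happens only for a null set of $p$. The argument adapts the one of Simon and Solomyak \cite{SS} for planar sets.

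The set $\Sigma$ has finite two-dimensional Hausdorff measure, and its three coordinate projections are Sierpi\'nski gaskets, of area zero. Near any point of a $C^1$ surface, one of these projections is a diffeomorphism on the surface. So $\Sigma$ is purely $2$-unrectifiable. The Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma} says that a purely $2$-unrectifiable Borel set of finite two-dimensional measure has a null projection in almost every direction. Thus, with $\pi_p(y)=y-|y|p$, the set $\pi_p\Sigma$ has area zero for almost every $p$.

Let $\Theta$ be a compact set of such $p$. By compactness, the area of the $\rho$-neighborhood of $\pi_p\Sigma$ tends to $0$ with $\rho$, uniformly for $p\in\Theta$. Put $\varphi(y)=y/|y|$ and fix $\delta>0$. If $|y_0|\geq\delta$ and $\varphi(y_0)=p$, then for $y$ near $y_0$,
$$\varphi(y)-p=\frac{\pi_p(y-y_0)}{|y_0|}+O_\delta(\|y-y_0\|^2).$$
The set $z+\Sigma$ is a union of $4^j$ translates of $2^{-j}\Sigma$. If one of them contains a point $y_0$ with $|y_0|\geq\delta$ and $\varphi(y_0)\in\Theta$, then its image under $\varphi$ has area $o(4^{-j})$, uniformly as $j\to\infty$. So the set of $p\in\Theta$ whose ray meets $(z+\Sigma)\cap\{|y|\geq\delta\}$ is null. Letting $\delta\to0$ and exhausting almost all $p$ by sets $\Theta$ completes the proof.
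\end{proof}

For $\ell=2$ we have $\nu=d+1$, and we obtain the following.

\begin{corollary}
If $d\geq5$, then for every $p$ the transformation $T$ factors onto the dyadic odometer, and so is not weakly mixing. If $d=3$ or $4$, the same is true for almost every $p$.
\end{corollary}

Other primes occur as well. For $d=4$, the inequality in (ii) holds exactly for the primes $\ell\leq17$. For a fixed prime, the inequality in (i) holds for all large $d$.

\section{Factoring onto an irrational rotation}\label{Irr}

We now show that $T$ never has such a factor, so that Theorem~\ref{finite} accounts for all of its eigenvalues.

\begin{theorem}\label{main}
Let $d\geq3$, let $p$ be any probability vector with positive entries, and let $\alpha\in\R$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(I)] $e^{2\pi i\alpha}$ is an eigenvalue of $T$.
\item[\rm(II)] Almost surely $\alpha M(S_n)\in\Z$ for all large $n$.
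\end{enumerate}
In particular, every eigenvalue is a root of unity.
\end{theorem}

For rational $\alpha$ this is Theorem~\ref{finite}, and (II) forces $\alpha$ to be rational. So we assume (I) and prove that $\alpha$ is rational. By Lemma~\ref{kink}, the set
$$\mathcal D=\{c\in\N^d:\|\alpha W(c)\|_\T\geq1/(d+1)\}$$
is transient.

We attach to each point $c$ a rational approximation $r(c)$ of $\alpha$. We first show that $r$ is locally constant away from $\mathcal D$, so that it rarely changes along the walk. We then show that a lasting change of $r$ would require many changes on most nearby paths.

Several of the devices are adapted from elsewhere. The polynomial $g$ in Lemma~\ref{local} is of the kind used for atoral polynomials in \cite{LSV}. The use of the Frobenius congruence to find annihilators of integer arrays comes from \cite{KS}, and the congruence $\partial^\ell\equiv0$ is a vanishing of curvature modulo $\ell$ as in \cite{Katz}. The induction in Lemma~\ref{halving} resembles the treatment of sparse errors in \cite{Ga}.

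\subsection{Rational approximations}
Let $\Lambda$ be a large integer, $N=2^\Lambda$, and
$$\Omega=\{c\in\N^d:N\leq|c|\leq5N,\ \|c-|c|p\|\leq N^{2/3}\}.$$
Implied constants depend only on $d$ and $p$. Within distance $\sqrt N$ of $\Omega$,
\begin{equation}\label{ratio}
M(c+e_a)/M(c)=p_a^{-1}\bigl(1+O(N^{-1/3})\bigr).
\end{equation}

For a nonzero rational $q=a/b$ in lowest terms, put $\hgt(q)=\log|ab|$. Then $\hgt(qq')\leq\hgt(q)+\hgt(q')$, and $\hgt(q)$ is at least the absolute value of $\log|q|$.

Let $H_n=\lceil\log_2n\rceil!$. For $|c|\geq1$ let $r(c)$ be a multiple of $1/(H_{|c|}M(c))$ nearest to $\alpha$, and put
$$\err(c)=|\alpha-r(c)|\,M(c)\leq1.$$
These definitions do not depend on $N$.

\begin{lemma}\label{gap}
Let $c,c'\in\Omega$ and $\|c-c'\|\leq D$, where $\Lambda\leq D\leq\sqrt N$. If $\delta=r(c)-r(c')$ is nonzero, then
$$\hgt(\delta M(c))=O(D\Lambda)\qquad\text{and}\qquad\max(\err(c),\err(c'))>e^{-D\Lambda^2}.$$
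\end{lemma}

\begin{proof}
We have $\hgt(M(c)/M(c'))=O(D\Lambda)$. Both $H_{|c|}$ and $H_{|c'|}$ divide $H_{5N}$, which is at most $e^{\Lambda^2}$. So the denominator of $\delta M(c)$ is at most $e^{O(D\Lambda)}$. Also
$$|\delta|M(c)\leq\err(c)+e^{O(D\Lambda)}\err(c').$$
Both claims follow.
\end{proof}

\subsection{The approximation away from $\mathcal D$}
Put $L=\Lambda^8$.

\begin{lemma}\label{local}
If $c\in\Omega$ and no point of $\mathcal D$ lies within distance $L$ of $c$, then $\err(c)\leq e^{-\Lambda^7}$.
\end{lemma}

\begin{proof}
All functions in this proof are defined on cubes centered at $c$. Each operation shrinks the cube, but the total loss of radius in Steps 1--3 is $O(\Lambda^6)$, and we do not record it.

Write $m(z)=z_2+\dots+z_d$, and define the operators
\begin{gather*}
\sigma_ah(z)=h(z-e_a),\qquad A_ah(z)=(z_a+1)h(z+e_a),\\
A_*h(z)=(m(z)+1)h(z+e_2).
\end{gather*}
Let $\mathcal R$ be the ring of integer Laurent polynomials in $\sigma_2,\dots,\sigma_d$ that are homogeneous of degree $0$. Its elements commute with $A_1$, $A_*$ and every $\sigma_a$. It contains
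$$s=\sum_{a\geq2}\sigma_a\sigma_2^{-1},\qquad\bar s=\sum_{a\geq2}\sigma_2\sigma_a^{-1},\qquad\tau=2-s\bar s,\qquad\Delta=\tau^2-4.$$
Put
$$\Pi=1-\sigma_1-s\sigma_2,\qquad\partial=sA_1-A_*,\qquad g=\sigma_1^2-\tau\sigma_1+1,\qquad g'=2\sigma_1-\tau.$$
We have $[A_1,\sigma_1]=[A_*,\sigma_2]=1$ and $[A_1,\sigma_2]=[A_*,\sigma_1]=[A_1,A_*]=0$. Hence
\begin{equation}\label{comm}
[\partial,\Pi]=0,\qquad[\partial,g]=sg',\qquad[\partial,g']=2s,\qquad g'^2=\Delta+4g.
\end{equation}
Moreover $\Pi M=0$ and $W=sM$. By \eqref{W}, both $sA_1M$ and $A_*M$ equal $(|z|+1)W(z)$. So $\partial FM=0$ for every $F\in\mathcal R$.

By hypothesis $\alpha W=u+Z$, where $Z$ is integer-valued and $|u|<1/(d+1)$. The function $\Pi u$ is integer-valued and smaller than $1$ in absolute value, so $\Pi u=0$. The function $\partial u=-\partial Z$ is integer-valued, is $O(N)$, and is also killed by $\Pi$.

\emph{Step 1: $g^\Lambda\partial u=0$.} Let $\Pi^*=1-\sigma_1^{-1}-\bar s\sigma_2^{-1}$ be the adjoint of $\Pi$ on $\ell^2(\Z^d)$. Then
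$$-\sigma_1^{-1}g=\Pi(1-\sigma_1^{-1})+s\sigma_2\Pi^*.$$
Since $\Pi$ is normal, $\|gh\|_2\leq(d+1)\|\Pi h\|_2$ for finitely supported $h$.

Suppose that $\Pi h=0$ on a cube. Take a cutoff $\chi$ that is supported in the cube, changes by at most $1/\Lambda$ at each step, and equals $1$ except within distance $O(\Lambda)$ of the boundary. Then
$$\Pi(\chi h)(z)=\sum_a\bigl(\chi(z)-\chi(z-e_a)\bigr)h(z-e_a).$$
So on a cube whose radius is smaller by $O(\Lambda)$, the $\ell^2$ norm of $gh$ is at most $d(d+1)/\Lambda$ times that of $h$ on the original cube. After $\Lambda$ applications,
$$\|g^\Lambda\partial u\|_2\leq\bigl(d(d+1)/\Lambda\bigr)^\Lambda\,O(NL^{d/2})<1.$$
An integer-valued function of norm less than $1$ vanishes.

\emph{Step 2: lowering the exponent.} Put $u_\Lambda=u$ and
$$u_{i-1}=(i-1)s\Delta u_i+g'g\,\partial u_i\qquad(2\leq i\leq\Lambda).$$
We claim that $g^i\partial u_i=0$ for each $i$. Suppose that $b=\partial u_i$ satisfies $g^ib=0$. Applying $\partial$ gives $g^i\partial b=-isg'g^{i-1}b$. By \eqref{comm},
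\begin{align*}
g^{i-1}\partial u_{i-1}&=g^{i-1}\bigl((i-1)s\Delta b+2sgb+sg'^2b+g'g\,\partial b\bigr)\\
&=\bigl((i-1)+1-i\bigr)s\Delta g^{i-1}b=0.
\end{align*}
This proves the claim. Induction also gives $\Pi u_1=0$, $|u_1|\leq e^{2\Lambda^2}$, and
$$u_1=\alpha(\Lambda-1)!\,s(s\Delta)^{\Lambda-1}M-Z_1$$
with $Z_1$ integer-valued.

\emph{Step 3: reduction modulo primes.} Now let $b=\partial u_1=-\partial Z_1$. Then $gb=0$ and $|b|\leq e^{3\Lambda^2}$. Applying $\partial^k$ to $gb=0$ gives
$$g\,\partial^kb+ksg'\partial^{k-1}b+k(k-1)s^2\partial^{k-2}b=0.$$
Multiplying by $g^{k-1}$ and using induction on $k$, we obtain
\begin{equation}\label{residue}
g^k\partial^kb=(-1)^kk!\,(sg')^kb.
\end{equation}

Let $\ell\leq\Lambda^3$ be an odd prime. Since $sA_1$ and $A_*$ commute, $\partial^\ell\equiv s^\ell A_1^\ell-A_*^\ell$ modulo $\ell$. The coefficients of $A_1^\ell$ and $A_*^\ell$ are products of $\ell$ consecutive integers. Hence $\partial^{\ell-1}b=-\partial^\ell Z_1\equiv0$, and \eqref{residue} gives $(sg')^{\ell-1}b\equiv0$. Multiplying by $s\,g'^{\,\ell+1}$ and using $g'^2b=\Delta b$, we get $(s\Delta)^\ell b\equiv0$.

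Let $F_\ell\in\mathcal R$ be obtained from $s\Delta$ by replacing each $\sigma_a$ with $\sigma_a^\ell$. Then $F_\ell\equiv(s\Delta)^\ell$ modulo $\ell$. Let $F$ be the product of the $F_\ell$ over the odd primes $\ell\leq\Lambda^3$. The function $Fb$ is divisible by all of these primes, and by Chebyshev's estimates their product is at least $e^{\Lambda^3/2}$. On the other hand, the absolute values of the coefficients of $F$ have sum $e^{O(\Lambda^3/\log\Lambda)}$. Therefore $Fb=0$.

\emph{Step 4: decay.} The function $v=Fu_1$ satisfies $\partial v=0$, $\Pi v=0$ and $|v|\leq e^{\Lambda^3}$. The equation $\sigma_1\sigma_2\partial v=0$ reads $z_1\,s\sigma_2v=m(z)\,\sigma_1v$. Together with $\Pi v=0$ it gives
$$z_1v(z)=|z|\,v(z-e_1).$$
Since $z_1/|z|\leq(1+p_1)/2<1$, we can iterate this in the direction $e_1$. We find that $|v|\leq e^{-\kappa L}$ within distance $L/2$ of $c$, for a constant $\kappa>0$. Thus on that cube
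\begin{equation}\label{small}
\|\alpha(\Lambda-1)!\,PM\|_\T\leq e^{-\kappa L},\qquad\text{where }P=s(s\Delta)^{\Lambda-1}F.
\end{equation}

\emph{Step 5: recovering $M$.} Order the monomials lexicographically. The leading coefficient of $s$ is $1$. So is that of $\Delta=s\bar s(s\bar s-4)$, because for $d\geq3$ the leading monomial $\sigma_2\sigma_d^{-1}$ of $s\bar s$ is not constant. Hence, after multiplication by a monomial, $P$ becomes a homogeneous polynomial $\tilde P$ in $\sigma_2,\dots,\sigma_d$ of degree $O(\Lambda^6)$, in which some monomial $\prod_a\sigma_a^{k_a}$ has coefficient $1$.

For $a\geq2$ the operators $A_a-A_1$ commute with one another and kill $M$. Their commutators with polynomials in $\sigma_2,\dots,\sigma_d$ are the partial derivatives. So
$$\prod_{a\geq2}\frac{(A_a-A_1)^{k_a}}{k_a!}\ \tilde PM=M.$$
The operator on the left has integer coefficients, since each $A_a^k/k!$ does. It expresses $M(c)$ as an integer combination of the values of $PM$ within distance $O(\Lambda^6)$ of $c$, with coefficients of total size $e^{O(\Lambda^7)}$. By \eqref{small},
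$$\|\alpha(\Lambda-1)!\,M(c)\|_\T\leq e^{-\Lambda^7}.$$
Since $(\Lambda-1)!$ divides $H_{|c|}$, the lemma follows.
\end{proof}

\subsection{Counting the changes along the walk}
Let $J$ be the least integer with $2^J\geq\Lambda^{8d+22}$.

\begin{lemma}\label{few}
Almost surely, for all large $\Lambda$, there are fewer than $2^J$ times $n\in[N,5N)$ with $r(S_n)\neq r(S_{n+1})$.
\end{lemma}

\begin{proof}
By (F3), almost surely for large $\Lambda$ we have $S_n\in\Omega$ for all $n\in[N,5N]$. Let $\mathcal D^+$ be the set of points within distance $L$ of $\mathcal D$. By Lemmas~\ref{gap} and~\ref{local}, a change of $r$ then requires $S_n\in\mathcal D^+$ or $S_{n+1}\in\mathcal D^+$. So we count the visits to $\mathcal D^+$.

Put $t=L^2\Lambda^2$. If $|z|=t$, $\|z-tp\|\leq\Lambda\sqrt t$ and $\|y\|\leq L$, then (F2) gives $G(z)=O(G(z+y))$. Summing over $y$ and using (F3), we get for every $c$
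$$\Prob(c+S_t\in\mathcal D^+)\leq2de^{-2\Lambda^2}+O(L^d)\,\Prob(c+S_i\in\mathcal D\text{ for some }1\leq i\leq2t).$$
Let $n_*$ be the first time $n\geq N/2$ with $S_n\in\mathcal D$, or $\infty$ if there is none. The Markov property at time $n-t$ gives
\begin{align*}
\sum_{n=N}^{5N}\Prob(n_*>n-t,\ S_n\in\mathcal D^+)&\leq1+O(L^d)\sum_n\Prob(n-t<n_*\leq n+t)\\
&=O(L^dt)=O(\Lambda^{8d+18}).
\end{align*}
So the probability that $n_*=\infty$ and that there are at least $\Lambda^{8d+21}$ visits to $\mathcal D^+$ during $[N,5N]$ is $O(\Lambda^{-3})$. This is summable in $\Lambda$. Since $\mathcal D$ is transient, almost surely $n_*=\infty$ for all large $\Lambda$.
\end{proof}

\subsection{Parallel paths}
Call a path $\gamma(t)$, $N\leq t\leq5N$, with steps among $e_1,\dots,e_d$ and with $|\gamma(t)|=t$, \emph{regular} if $\|\gamma(N)-Np\|\leq2\Lambda\sqrt N$ and
\begin{equation}\label{regular}
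\|\gamma(t')-\gamma(t)-(t'-t)p\|\leq\Lambda\sqrt{t'-t}\qquad\text{whenever }t<t'.
\end{equation}
We fix a regular path and consider its translates $\gamma+y$, for $y\in\Z^d$ with $|y|=0$ and $\|y\|\leq\sqrt N$. They all lie in $\Omega$. Write $r_y(t)=r(\gamma(t)+y)$, and say that $y$ \emph{jumps at $t$} if $r_y(t)\neq r_y(t+1)$.

We use $(y_2,\dots,y_d)$ as coordinates on the hyperplane $|y|=0$. If $\lambda\leq e^{\sqrt\Lambda}$ is a power of $2$, a \emph{$\lambda$-cube} is a cube $\lambda z+[0,\lambda)^{d-1}$, with $z\in\Z^{d-1}$, that lies in $\{\|y\|\leq\sqrt N\}$.

By \eqref{ratio}, $M$ grows exponentially along each path. If $y$ does not jump in $[t,t+D)\subseteq[N,5N)$, it follows that $\err(\gamma(t)+y)\leq e^{-\kappa D}$ for a constant $\kappa>0$. Lemma~\ref{gap} therefore gives the following, for $\lambda\geq\Lambda$.
\begin{enumerate}
\item[$(*)$] If $y$ and $y'$ lie in one $\lambda$-cube and neither jumps in $[t,t+\lambda\Lambda^3)\subseteq[N,5N)$, then $r_y(t)=r_{y'}(t)$.
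\end{enumerate}

The next lemma will show that few paths can pass quickly from one given value of $r$ to another.

\begin{lemma}\label{interface}
There is a constant $\theta>0$ with the following property. Let $\delta$ be a nonzero rational, let $\Lambda^3\leq D\leq\lambda$, and let
$$\mathcal I=\{c\in\Omega:\hgt(\delta M(c))\leq D\}.$$
Then the set of $y$ for which $\gamma+y$ meets $\mathcal I$ has density $O((D/\lambda)^\theta)$ in every $\lambda$-cube.
\end{lemma}

\begin{proof}
Call a cube \emph{hit} if it contains such a $y$, and put $\epsilon=2^{-d-3}$. We find a constant $R$, a power of $2$, such that whenever $\lambda'=\lambda/R\geq D$, at most a fraction $1-\epsilon$ of the $\lambda'$-cubes in a $\lambda$-cube $Q$ are hit. Iterating this statement proves the lemma. The implied constants below do not depend on $R$.

Suppose that a larger fraction is hit. Fix $c_0=\gamma(t_0)+y_0\in\mathcal I$ with $y_0\in Q$. Let $w_a=\log(1/p_a)$, and let $\pi$ be the linear projection along $p$ onto the hyperplane $w^\perp$. It maps the hyperplane $|y|=0$ isomorphically onto $w^\perp$.

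If $c=\gamma(t)+y\in\mathcal I$ with $y\in Q$, then $\log M(c)$ and $\log M(c_0)$ differ by at most $2D$. By \eqref{ratio}, this gives first $t-t_0=O(\lambda)$ and then $\langle w,c-c_0\rangle=O(D)$. For large $\Lambda$ we have $\Lambda\sqrt\lambda\leq\lambda'$. So \eqref{regular} yields
\begin{equation}\label{plane}
c=c_0+\pi(y-y_0)+O(\lambda').
\end{equation}

Write $\{1,2,3\}=\{a,b,a'\}$, where $w_b=\xi w_a+(1-\xi)w_{a'}$ for some $\xi\in[0,1]$. The vectors
$$U_1=e_b-\frac{w_b}{w_a}e_a,\qquad U_2=e_b-\frac{w_b}{w_{a'}}e_{a'},\qquad U_3=e_b-\xi e_a-(1-\xi)e_{a'}$$
lie in $w^\perp$. Each coordinate other than the $b$th vanishes on one of them, and $|U_3|=0$. Write $U_i=\pi B_i$ with $|B_i|=0$.

Let $h=\lfloor\kappa'\lambda\rfloor$, where the constant $\kappa'>0$ satisfies $\kappa'\sum_i\|B_i\|\leq1/4$. Choose a real point $y$ uniformly in the cube concentric with $Q$ of half its side. Each of the eight points $y+h\sum_i\omega_iB_i$, $\omega\in\{0,1\}^3$, lies in $Q$, and it lies in a $\lambda'$-cube that is not hit with probability at most $2^{d-1}\epsilon=1/16$. So for some $y$ all eight lie in hit cubes. By \eqref{plane} there is a real point $z$ such that each of the points
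$$z_\omega=z+h\sum_i\omega_iU_i$$
is within distance $O(\lambda')$ of $\mathcal I$.

Extend $M$ to real points by taking the integer part of the argument of each factorial. Then $\hgt(\delta M(z_\omega))=O(\lambda'\Lambda)$. Form the product of the eight numbers $\delta M(z_\omega)$ with exponents $(-1)^{\omega_1+\omega_2+\omega_3}$. The factor $\delta$ cancels, and so does every factorial except that of the $b$th coordinate. With $k=\lfloor z_b\rfloor$ and $P_i=(k+ih)!/(k+(i-1)h)!$, we obtain
\begin{equation}\label{upper}
\hgt(P_1P_3/P_2^2)=O(\lambda'\Lambda).
\end{equation}

We now bound this height from below. The numbers $P_1$ and $P_2$ are products of adjacent blocks of $h$ consecutive integers. For each prime $\ell$, one of the two blocks contains no multiple of a power of $\ell$ exceeding $2h$. The exponent of $\ell$ in the product of that block is at most $3h\sum_{1<\ell^i\leq2h}\ell^{-i}$. By Mertens' estimate,
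$$\log\gcd(P_1,P_2)=O(h\log h)=O(h\sqrt\Lambda).$$
Since $k\geq p_bN/2$, it follows that
$$\hgt(P_1P_3/P_2^2)\geq\log P_1-2\log\gcd(P_1,P_2)\geq h\Lambda/2.$$
As $h=\lfloor\kappa'R\lambda'\rfloor$, this contradicts \eqref{upper} when $R$ is a large enough constant.
\end{proof}

For times $t<t'$ in $[N,5N]$ and rationals $\rho\neq\rho'$, let $E_j(t,t',\rho,\rho')$ be the set of $y$ such that $r_y(t)=\rho$, $r_y(t')=\rho'$, and $y$ jumps fewer than $2^j$ times in $[t,t')$.

\begin{lemma}\label{halving}
There is a power of two $\lambda=\Lambda^{O(\log\Lambda)}$, with $\lambda\geq\Lambda$ and independent of $\gamma$, such that every set $E_J(t,t',\rho,\rho')$ has density at most $\Lambda^{-2}$ in every $\lambda$-cube.
\end{lemma}

\begin{proof}
Put $\beta=2^{-J-1}\Lambda^{-2}$, so that $1/\beta=\Lambda^{O(1)}$. Let $\lambda_j=\Theta^{j+1}$, where $\Theta$ is a power of $2$ comparable to a large fixed power of $\Lambda$. We prove by induction on $j\leq J$ that all the sets $E_j$ have density at most
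$$\beta_j=(2^{j+1}-2)\beta$$
in all $\lambda_j$-cubes. Then $\lambda=\lambda_J$ is as required, since $J=O(\log\Lambda)$.

The sets $E_0$ are empty. Assume the statement for some $j<J$, and let $E=E_{j+1}(t,t',\rho,\rho')$. Put $D=\lambda_j\Lambda^3$ and $D'=2^JD/\beta$. Call $y\in E$ \emph{slow} if $r_y$ is constant on some interval $[t_1,t_1+2D']\subseteq[t,t']$, with a value different from both $\rho$ and $\rho'$. Otherwise call it \emph{fast}.

Suppose that $y$ is fast. Let $t_2$ be the last time in $[t,t']$ at which $r_y=\rho$, and let $t_3$ be the first later time at which $r_y=\rho'$. Between them lie fewer than $2^J$ constant stretches, each of length at most $2D'$. So $t_3-t_2\leq2^{J+2}D'$, and Lemma~\ref{gap} gives
$$\hgt\bigl((\rho-\rho')M(\gamma(t_2)+y)\bigr)\leq2^JD'\Lambda^2=\lambda_j\Lambda^{O(1)}.$$
By Lemma~\ref{interface}, if the power of $\Lambda$ in $\Theta$ is large enough, the fast points have density at most $\beta$ in every $\lambda_{j+1}$-cube. This choice of $\Theta$ does not depend on $j$.

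Next let $Q$ be a $\lambda_j$-cube that contains a slow point, with interval $[t_1,t_1+2D']$ and value $\rho''$. For a given $y\in E\cap Q$, there are at most $2^JD=\beta D'$ times $t''\in[t_1,t_1+D')$ such that $y$ jumps in $[t'',t''+D)$. At all the other times in this range, $r_y(t'')=\rho''$ by $(*)$. So we can choose $t''$ such that $r_y(t'')=\rho''$ for all but a fraction $\beta$ of the points of $E\cap Q$. Each of these points jumps fewer than $2^j$ times on one of the two sides of $t''$. It therefore belongs to
$$E_j(t,t'',\rho,\rho'')\cup E_j(t'',t',\rho'',\rho').$$
By the induction hypothesis, $E$ has density at most $2\beta_j+\beta$ in $Q$.

In the remaining $\lambda_j$-cubes all points of $E$ are fast. Hence $E$ has density at most $2\beta_j+2\beta=\beta_{j+1}$ in every $\lambda_{j+1}$-cube.
\end{proof}

\subsection{The point spectrum}

\begin{proof}[Proof of Theorem~\ref{main}]
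For each $\Lambda$ choose an integer $n_\Lambda$ uniformly from $[2^\Lambda,2^{\Lambda+1})$, independently of the walk and of the other choices. Put $t=n_\Lambda$ and $t'=n_{\Lambda+1}$. Let $\mathcal B_\Lambda$ be the event that $r(S_t)\neq r(S_{t'})$ and that $r(S_n)$ changes fewer than $2^J$ times in $[N,5N)$. We claim that $\Prob(\mathcal B_\Lambda)=O(\Lambda^{-2})$.

By (F3), we may discard an event of probability $O(1/N)$ and assume that $\|S_N-Np\|\leq\Lambda\sqrt N$ and that the increments after time $N$ satisfy \eqref{regular}. Condition on these increments, which are independent of $S_N$. Let $\lambda$ be as in Lemma~\ref{halving}. Partition the hyperplane $|c|=N$ into cubes of side $\lambda$, and condition also on the cube that contains $S_N$. The walk is then $\gamma+y$, where $\gamma$ is a fixed regular path and $y$ is a random point of a fixed $\lambda$-cube $Q$. By (F2), each value of $y$ has probability $O(\lambda^{-(d-1)})$.

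Let $Y$ be the set of $y\in Q$ with fewer than $2^J$ jumps in $[N,5N)$. For a given $y\in Y$, the probability over $t$ and $t'$ that $y$ jumps in $[t,t+\lambda\Lambda^3)$ or in $[t',t'+\lambda\Lambda^3)$ is $O(2^J\lambda\Lambda^3/N)$. Now fix $t$ and $t'$. By $(*)$, all the points of $Y$ that jump in neither interval have the same value $\rho$ at $t$ and the same value $\rho'$ at $t'$. If $\rho\neq\rho'$, these points lie in $E_J(t,t',\rho,\rho')$, which has density at most $\Lambda^{-2}$ in $Q$. This proves the claim.

By the Borel--Cantelli lemma and Lemma~\ref{few}, almost surely the sequence of rationals $r(S_{n_\Lambda})$ is eventually constant. It converges to $\alpha$, because $|\alpha-r(c)|\leq1/M(c)$. Hence $\alpha$ is rational.
\end{proof}

\begin{corollary}\label{kronecker}
Let $K$ be the set of $k\geq1$ such that almost surely $k\mid M(S_n)$ for all large $n$. Then the Kronecker factor of $T$ is $\mathcal O_K$, and the following conditions are equivalent.
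\begin{enumerate}
\item[\rm(i)] $T$ is weakly mixing.
\item[\rm(ii)] $T$ is totally ergodic.
\item[\rm(iii)] For every prime $\ell$, almost surely $\ell\nmid M(S_n)$ for infinitely many $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the eigenvalues are the roots of unity whose orders lie in $K$. By the Hewitt--Savage law, (iii) says that $K=\{1\}$.
\end{proof}

We finish with the most symmetric measure. For $d=3,4$ the statements about almost every $p$ say nothing about it, but it can be handled directly.

\smallskip
\noindent{\bf Example.} Let $p=(1/d,\dots,1/d)$, and let $\ell<d$ be prime. Almost surely the ratios between the coordinates of $c=S_n$ tend to $1$. Take $n$ large, and let $\ell^j$ be the largest power of $\ell$ not exceeding $\max_ac_a$. If at most one coordinate is smaller than $\ell^j$, then at least $d-1\geq\ell$ coordinates have a nonzero digit in column $j$. If two coordinates are smaller than $\ell^j$, then both are close to $\ell^j$, and both have the digit $\ell-1$ in column $j-1$. In either case some column is overfull, so $\ell\mid M(S_n)$. By Theorem~\ref{finite}, $T$ factors onto $\Z/\ell\Z$ for every prime $\ell<d$. In particular, for the uniform measure on any $d\geq3$ symbols, $-1$ is an eigenvalue and $T^2$ is not ergodic.

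\end{document}
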